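\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Cn}{\mathcal C_n}
\newcommand{\Pn}{\mathcal P_n}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\idisc}{idisc}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\title{Balancing random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the discrepancy of $k$ independent uniformly random permutations of $n$ elements, the average-case form of Beck's three permutations problem. For every fixed $k\geq3$, with high probability as $n\to\infty$, the prefix discrepancy is exactly $\lfloor\pi/(2\arccos 2^{-1/k})\rfloor$. This equals $2$ for three permutations and is $\pi\sqrt{k/(8\log 2)}+\mathcal O(1)$ in general. Thus Beck's conjecture and its square-root extension by Spencer, Srinivasan and Tetali, both false in the worst case, hold for almost all tuples of permutations. We also find the interval discrepancy to within one, and the limit law of the number of optimal balanced colorings. The proof combines an eigenvalue inequality for two correlated walks in a strip, modeled on a Brownian estimate of Luo and Xu, with the second-moment method and small subgraph conditioning.
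\end{abstract}

\section{Introduction}\label{sec:intro}

Given permutations $\omega_1,\ldots,\omega_k$ of $[n]=\{1,\ldots,n\}$, their \emph{(prefix) discrepancy} is
\begin{align}
\disc(\omega_1,\ldots,\omega_k)\coloneqq\min_{\sigma\in\{\pm1\}^n}\ \max_{i\leq k}\ \max_{t\leq n}\ \Bigl|\sum_{j=1}^t\sigma(\omega_i(j))\Bigr|.\label{disc}
\end{align}
It measures how well one two-coloring can remain balanced when the elements are read in $k$ different orders. Replacing the prefixes in \eqref{disc} by all intervals of positions gives the \emph{interval discrepancy} $\idisc$, which satisfies $\disc\leq\idisc\leq2\disc$. These are classical quantities in discrepancy theory \citep{spencer}, and they are closely tied to rounding in bin packing \citep{epr}.

Most work on \eqref{disc} concerns the worst case. Any two permutations have discrepancy $1$. Beck conjectured around 1987 that three permutations have discrepancy $\mathcal O(1)$. \citet{bohus} proved the bound $\mathcal O(k\log n)$. \citet{sst} improved it to $\mathcal O(\sqrt k\log n)$ and conjectured that $\mathcal O(\sqrt k)$ is the truth. Both conjectures were refuted by \citet{nnn}, who constructed three permutations with discrepancy $\Omega(\log n)$; see \citet{franks} for a simpler proof.

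One may instead draw the instance at random. Sharp average-case results are known for Gaussian vectors \citep{tmr}, for random matrices with many columns \citep{anw}, and for the symmetric binary perceptron \citep{apz,als}. Randomness does not always help. For axis-parallel rectangles in the plane, random points are as hard to balance as the worst point sets, up to a constant factor \citep{wei}.

For random permutations, we know of no published bound that improves on the worst-case one. In particular, it appears to have been open whether three random permutations have bounded discrepancy, that is, whether the counterexample to Beck's conjecture is typical or exceptional. Recent general theorems do not decide this. The proof of the Koml\'os conjecture by Guo, Fang and Lu does not control prefixes (see \citealp{kl}), and the Steinitz--Bergstr\"om theorem \citep{openai} treats a single order. The nearest sparse model that we know of is the regular occupation problem \citep{pp}, where each constraint involves boundedly many elements. In \eqref{disc}, a permutation imposes one constraint on the whole sequence.

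Our starting point is the work of \citet{lx} on balancing $n$ independent Brownian paths. They show that the threshold there is the first-moment value $\pi/\sqrt{8\log2}$, with an upper bound that holds with constant probability. Their key step concerns two signings with overlap $\rho$. The joint small-ball exponent is the principal Dirichlet eigenvalue $\lambda_1(\rho)$ of a correlated planar Brownian motion in a square. Splitting the Dirichlet form into two directional forms, and applying a one-dimensional Poincar\'e inequality to each, gives
\begin{align}
\lambda_1(\rho)\geq\frac{\pi^2}{4}\bigl(1+\sqrt{1-\rho^2}\bigr).\label{lx}
\end{align}
This is sharp at $\rho=0$ and $\rho=1$, and it beats the entropy of the overlap in between.

The same picture arises in \eqref{disc}. A fixed coloring read in a random order is a random walk bridge, and two colorings give a correlated planar walk that must stay in a square. However, for fixed $k$ the square has bounded side, so there is no Brownian limit. We need an inequality on the lattice that loses nothing at either endpoint, for every side length. We also need to pass from constant to high probability.

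\paragraph{Main results.} From now on, $\omega_1,\ldots,\omega_k$ are independent uniformly random permutations of $[n]$, the integer $k\geq3$ is fixed, and $n\to\infty$. Set
\begin{align}
\vartheta_k\coloneqq\arccos\bigl(2^{-1/k}\bigr),\qquad D_k\coloneqq\Bigl\lfloor\frac{\pi}{2\vartheta_k}\Bigr\rfloor.
\end{align}
Our first result gives the exact value of the discrepancy.

\begin{theorem}\label{thm:main}
For every fixed $k\geq3$, with probability $1-o(1)$,
\[
\disc(\omega_1,\ldots,\omega_k)=D_k.
\]
In particular, almost all triples of permutations have discrepancy exactly $2$.
\end{theorem}

Since $\vartheta_k=\sqrt{2\log2/k}\,(1+\mathcal O(1/k))$, we have $D_k=\pi\sqrt{k/(8\log2)}+\mathcal O(1)$. So the conjectures of Beck and of Spencer, Srinivasan and Tetali are true on average, and the leading constant is the Brownian threshold of \citet{lx}. For intervals we obtain the following.

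\begin{theorem}\label{thm:int}
For every fixed $k\geq3$, with probability $1-o(1)$,
\[
\lfloor\pi/\vartheta_k\rfloor-1\leq\idisc(\omega_1,\ldots,\omega_k)\leq2D_k.
\]
The two bounds coincide if $\lfloor\pi/\vartheta_k\rfloor$ is odd, and differ by one otherwise.
\end{theorem}

For example, the interval discrepancy is $3$ or $4$ when $k=3$, and it is $4$ when $k=4$. Both upper bounds come from a limit theorem for the number of solutions. Let $b\in\{0,1\}$ be the parity of $n$. For an integer $a$, let $Z_n$ count the colorings with $\sum_x\sigma(x)=b$ for which all prefix sums in \eqref{disc} lie in $[-a,a]$.

\begin{theorem}\label{thm:count}
Fix integers $k\geq3$ and $a\geq2$, put $c=\cos(\pi/(2a+2))$, and suppose that $2c^k>1$. Then
\begin{align}
\E[Z_n]=(1+o(1))\Bigl(\frac{2c^b}{a+1}\Bigr)^k\Bigl(\frac{\pi n}2\Bigr)^{(k-1)/2}(2c^k)^n,\label{mean}
\end{align}
and $Z_n/\E[Z_n]$ converges in distribution to the random variable $W$ in \eqref{W}. Moreover, $W>0$ almost surely.
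\end{theorem}

The limit $W$ is an explicit product over short cycles formed by elements that are close together in different permutations. It is identified by the small subgraph conditioning method of \citet{rw} and \citet{janson}, which is also used by \citet{pp} and, in a dense form, by \citet{als}. The main new ingredient is the eigenvalue inequality in Lemma~\ref{lm:eig}.

\paragraph{Organization.} Section~\ref{sec:bal} proves the lower bounds and derives Theorems~\ref{thm:main} and~\ref{thm:int} from Theorem~\ref{thm:count}. Section~\ref{sec:second} computes the second moment of $Z_n$. Section~\ref{sec:cycles} counts short cycles and completes the proof of Theorem~\ref{thm:count}. Section~\ref{sec:con} lists what remains open.

\section{Balancing permutations}\label{sec:bal}

We begin with an outline. A simple random walk stays in $[-a,a]$ for $n$ steps with probability of order $c^n$. Hence the expected number of colorings that work for all $k$ permutations is $(2c^k)^n$, up to polynomial factors. The lower bound follows when $2c^k<1$. The upper bound says that solutions exist as soon as $2c^k>1$, and $D_k$ is the least $a$ for which this holds. The first few values are in Table~\ref{tab}.

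\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccccc@{}}
\toprule
Number of permutations $k$ & 3--4 & 5--8 & 9--13 & 14--19 & 20--27 & 28--35\\
\midrule
Discrepancy $D_k$ & 2 & 3 & 4 & 5 & 6 & 7\\
\bottomrule
\end{tabular}
\caption{The discrepancy of $k$ random permutations for small $k$.}\label{tab}
\end{table}

Section~\ref{sec:walks} collects facts on confined walks. Sections~\ref{sec:lb} and~\ref{sec:ub} give the lower and upper bounds. Constants implicit in $\lesssim$, $\asymp$ and $\mathcal O(\cdot)$ may depend on the fixed parameters, but never on $n$.

\subsection{Confined walks}\label{sec:walks}

Fix $a\geq2$ and write
\[
\theta=\frac{\pi}{2a+2},\qquad c=\cos\theta,\qquad s=\sin\theta,\qquad c_2=\cos2\theta=c^2-s^2.
\]
Let $\Cn$ be the set of strings $\e\in\{\pm1\}^n$ with sum $b$. Let $\Pn\subseteq\Cn$ consist of those whose partial sums all lie in $[-a,a]$. Denote the uniform distributions on $\Cn$ and $\Pn$ by $\mu$ and $\nu$.

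The adjacency matrix $A$ of the path $\{-a,\ldots,a\}$ has eigenvalues $2\cos(j\theta)$, $1\leq j\leq2a+1$. The extreme eigenvalues $\pm2c$ have eigenvectors $\psi(x)=\cos(\theta x)$ and $(-1)^x\psi(x)$, of squared norm $a+1$. Therefore, with $\gamma=c_2/c<1$,
\begin{align}
A^t(x,y)=(2c)^t\Bigl(\frac{2\psi(x)\psi(y)}{a+1}+\mathcal O(\gamma^t)\Bigr)\qquad\text{if }t\equiv x-y\pmod 2.\label{At}
\end{align}
In particular, $|\Pn|=A^n(0,b)=(1+o(1))\frac{2c^b}{a+1}(2c)^n$.

Consider the Markov kernel $Q(x,y)=A(x,y)\psi(y)/(2c\psi(x))$. The $Q$-probability of a path of given length depends only on its endpoints. Hence $\nu$ is the law of the steps of the $Q$-chain started at $0$ and conditioned to be at $b$ at time $n$. Let $(\widetilde S_t)_{t\in\Z}$ be the two-sided $Q$-chain with
\[
\Pp\{\widetilde S_t=y\}=\frac{2\psi(y)^2}{a+1},\qquad y\equiv t\pmod2.
\]
Its law is invariant under time shifts by $2$. Define
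\begin{align}
\widetilde\e_t\coloneqq\widetilde S_t-\widetilde S_{t-1},\qquad\kappa(t,d)\coloneqq\E[\widetilde\e_t\widetilde\e_{t+d}],\qquad w\coloneqq\frac12\sum_{e\in\{0,1\}}\sum_{d\neq0}\kappa(e,d)^2.\label{w}
\end{align}
Note that $\kappa(t,d)$ depends on $t$ only through its parity.

\begin{lemma}\label{lm:walk}
The following statements hold.
\begin{enumerate}
\item[(i)] $\E[\widetilde\e_t]=0$, $|\kappa(t,d)|\lesssim\gamma^{|d|}$, and $|\kappa(t,d)|<1$ for $d\neq0$.
\item[(ii)] Fix nonzero integers $d_1,\ldots,d_m$ and signs $u_j,u_j'$. Uniformly over positions $t_1,\ldots,t_m$ at distance at least $\sqrt n$ from each other and from $0$ and $n$,
\[
\nu\{\e_{t_j}=u_j,\ \e_{t_j+d_j}=u_j'\text{ for all }j\}=\prod_{j=1}^m\frac{1+u_ju_j'\kappa(t_j,d_j)}4+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The law of $\widetilde S$ is invariant under negation, so its steps are centered. By \eqref{At}, $Q^t(x,y)=2\psi(y)^2/(a+1)+\mathcal O(\gamma^t)$ when the parities match. This gives the decay of $\kappa$. For the strict inequality we may assume $d>0$. With positive probability $|\widetilde S_{t+d-1}|\leq1$. From there both steps are possible, because $a\geq2$. Hence $\widetilde\e_t\widetilde\e_{t+d}$ takes both values.

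For (ii), apply the Markov property and the estimate for $Q^t$ across the gaps between the $m$ bounded windows. The conditioning at time $n$ contributes a factor $1+o(1)$. Thus the portions of the walk in these windows are asymptotically independent, and each is distributed as the corresponding portion of $\widetilde S$. Two centered signs with covariance $\kappa$ take the values $(u,u')$ with probability $(1+uu'\kappa)/4$.
\end{proof}

For $\sigma\in\Cn$, the strings $\sigma\circ\omega_i$ are independent and uniform on $\Cn$. Hence $\E[Z_n]=|\Cn|\,(|\Pn|/|\Cn|)^k$. Since $|\Cn|=(1+o(1))2^n\sqrt{2/(\pi n)}$, this proves \eqref{mean}.

\subsection{The lower bound}\label{sec:lb}

First, $\pi/\vartheta_k$ is not an integer. Indeed, all algebraic conjugates of $\cos(\pi/j)$ are real, whereas the minimal polynomial $2X^k-1$ of $2^{-1/k}$ has nonreal roots for $k\geq3$. So $D\coloneqq\lfloor\pi/\vartheta_k\rfloor-2$ satisfies $\pi/(D+2)>\vartheta_k$, that is, $2\cos^k(\pi/(D+2))<1$.

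Suppose that a coloring $\sigma$ has imbalance at most $D$ on every interval of $\omega_i$. Then $|\sum_x\sigma(x)|\leq D$, and the walk with steps $\sigma\circ\omega_i$ stays in one of the $D+1$ windows of $D+1$ consecutive integers containing $0$. The adjacency matrix of such a window has norm $2\cos(\pi/(D+2))$. So there are $\mathcal O(2^n\cos^n(\pi/(D+2)))$ such walks. On the other hand, $\sigma\circ\omega_i$ is uniform on a set of $\Omega(2^n/\sqrt n)$ strings. By independence and a union bound over $\sigma$,
\[
\Pp\{\idisc\leq D\}\lesssim n^{k/2}\Bigl(2\cos^k\frac\pi{D+2}\Bigr)^n=o(1).
\]
This is the lower bound in Theorem~\ref{thm:int}. It also gives, with probability $1-o(1)$,
\[
\disc\geq\Bigl\lceil\frac{\lfloor\pi/\vartheta_k\rfloor-1}2\Bigr\rceil=D_k.
\]

\subsection{The upper bound}\label{sec:ub}

Take $a=D_k$. Since $\vartheta_k<\pi/4$, we have $a\geq2$. Since $\pi/(2a+2)<\vartheta_k$, we have $2c^k>1$. Theorem~\ref{thm:count} gives $\limsup_n\Pp\{Z_n=0\}\leq\Pp\{W=0\}=0$. Thus $\disc\leq D_k$ and $\idisc\leq2D_k$ with probability $1-o(1)$. This proves Theorems~\ref{thm:main} and~\ref{thm:int}, given Theorem~\ref{thm:count}.

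\section{Pairs of colorings}\label{sec:second}

Throughout this section and the next, $k$ and $a$ satisfy the assumptions of Theorem~\ref{thm:count}.

\subsection{The second moment}

Two confined walks started at $0$ form one walk on
\[
V\coloneqq\{(x,y)\in\{-a,\ldots,a\}^2:x\equiv y\pmod2\}.
\]
Let $T_{\alpha,\beta}$ be the symmetric matrix on $V$ with entry $\alpha/2$ between points that differ by $\pm(1,1)$, entry $\beta/2$ between points that differ by $\pm(1,-1)$, and zero elsewhere. Thus $\alpha$ weights the steps on which the two walks agree, and $\beta$ weights the others. For $\alpha,\beta>0$, let $\Lambda(\alpha,\beta)$ be its operator norm. We need two lemmas. The first is the lattice counterpart of \eqref{lx}.

\begin{lemma}\label{lm:eig}
For $\alpha,\beta>0$, put $P=\alpha^2+\beta^2$, $N=2\alpha\beta$ and $K=c^2/s^4$.
\begin{enumerate}
\item[(i)] If $\zeta\geq0$ and $K\zeta^2+2P\zeta\leq2N(P+N)$, then $\Lambda(\alpha,\beta)^2\leq c^2(P+N-\zeta)$.
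\item[(ii)] There is $r\in(1,2)$ with $k<r/(r-1)$ such that, for all $\alpha,\beta>0$,
\begin{align}
\Lambda(\alpha,\beta)\leq2c^2\Bigl(\frac{\alpha^r+\beta^r}2\Bigr)^{1/r}.\label{lr}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{sec:eig}.
\end{proof}

For fixed $\alpha,\beta=(1\pm\rho)/2$ and $a\to\infty$, part (i) gives $\Lambda\leq1-\frac{\theta^2}2(1+\sqrt{1-\rho^2})+\mathcal O(\theta^4)$. This is the rescaled form of \eqref{lx}.

For two strings $\e,\e'\in\Cn$, let $R=\sum_t\e_t\e_t'$ be their overlap. They differ in an even number of places, so $R\equiv n\pmod4$. Write $\mu_j$ and $\nu_j$ for the probability that $R=j$ when the strings are independent with law $\mu$ and $\nu$, respectively. Let $\varphi_v$ be the density of $N(0,v)$, and put
\[
G(t)\coloneqq\log\frac{\Lambda(e^t/2,e^{-t}/2)}{c^2},\qquad t\in\R.
\]

\begin{lemma}\label{lm:local}
The function $G$ is even and analytic near $0$, with $G(0)=0$ and $G''(0)=1+w$. There is $\delta>0$ such that the following hold uniformly in $j\equiv n\pmod4$ and in $t$:
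\begin{enumerate}
\item[(i)] $\nu_j\lesssim e^{nG(t)-tj}$ for $t\in\R$;
\item[(ii)] $\nu_j\lesssim n^{-1/2}e^{nG(t)-tj}$ for $|t|\leq\delta$;
\item[(iii)] $\nu_j=4n^{-1/2}\bigl(\varphi_{1+w}(j/\sqrt n)+o(1)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{sec:local}.
\end{proof}

\begin{proposition}\label{prop:second}
We have $(k-1)w<1$ and
\begin{align}
\lim_{n\to\infty}\frac{\E[Z_n^2]}{\E[Z_n]^2}=(1+w)^{-(k-1)/2}\bigl(1-(k-1)w\bigr)^{-1/2}.\label{second}
\end{align}
\end{proposition}

\begin{proof}
The symmetric group acts transitively on the pairs in $\Cn^2$ with a given overlap $j$. For such a pair $(\sigma,\sigma')$, the probability that both $\sigma\circ\omega_i$ and $\sigma'\circ\omega_i$ lie in $\Pn$ is therefore $|\Pn|^2\nu_j/(|\Cn|^2\mu_j)$. Summing over pairs gives
\begin{align}
\frac{\E[Z_n^2]}{\E[Z_n]^2}=\sum_{j:\,\mu_j>0}\frac{\nu_j^k}{\mu_j^{k-1}}.\label{ratio}
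\end{align}
For $|\rho|\leq1$, let
\[
I(\rho)\coloneqq\sup_{t\in\R}\,(t\rho-\log\cosh t)=\tfrac{1+\rho}2\log(1+\rho)+\tfrac{1-\rho}2\log(1-\rho)\geq\rho^2/2.
\]
With $n_\pm=(n\pm b)/2$ and $i=(n-j)/4$, we have $\mu_j=\binom{n_+}i\binom{n_-}i/\binom n{n_+}$. By Stirling's formula, whenever $\mu_j>0$,
\begin{equation}\label{mu}
\begin{aligned}
\mu_j&\geq n^{-\mathcal O(1)}e^{-nI(j/n)},\\
\mu_j&\asymp n^{-1/2}e^{-nI(j/n)}&&\text{for }|j|\leq n/2,\\
\mu_j&=(4+o(1))\,n^{-1/2}\varphi_1(j/\sqrt n)&&\text{for }|j|=\mathcal O(\sqrt n).
\end{aligned}
\end{equation}

\paragraph{Heuristics on the exponent $r$.} If $\nu_j\approx e^{-nJ(j/n)}$, then \eqref{ratio} can be bounded only if $kJ\geq(k-1)I$. At $\rho=1$ we have $J=\log(2c)$ and $I=\log2$, which gives back the first-moment condition. The endpoint will be the only obstruction if $J\geq I/r$, where $1/r=\log_2(2c)$. The Legendre dual of this inequality is \eqref{lr}. A bound of the same shape is known for the weights of transitive linear codes \citep{rs}, although $\Pn$ is not linear.

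\paragraph{Full proof.} Take $r$ from Lemma~\ref{lm:eig}(ii), so that $\epsilon_0\coloneqq k/r-(k-1)>0$. By \eqref{lr},
\begin{align}
G(t)\leq\frac1r\log\cosh(rt).\label{G}
\end{align}
Comparing second derivatives at $0$ gives $1+w\leq r$. Hence $(k-1)w\leq(k-1)(r-1)<1$.

For $\rho=j/n\in(-1,1)$, choose $t=\artanh(\rho)/r$. Then \eqref{G} gives $G(t)-t\rho\leq-I(\rho)/r$. For $\rho=\pm1$, the same bound is obtained in the limit $t\to\pm\infty$. Put $\delta_1=\min\{1/2,\tanh(r\delta)\}$.

If $|j|>\delta_1n$, then Lemma~\ref{lm:local}(i) and \eqref{mu} bound the summand in \eqref{ratio} by $n^{\mathcal O(1)}e^{-\epsilon_0nI(\delta_1)}$. These terms contribute $o(1)$ in total.

If $|j|\leq\delta_1n$, then $|t|\leq\delta$. Lemma~\ref{lm:local}(ii) and \eqref{mu} give
\[
\frac{\nu_j^k}{\mu_j^{k-1}}\lesssim n^{-1/2}e^{-\epsilon_0nI(j/n)}\leq n^{-1/2}e^{-\epsilon_0j^2/(2n)}.
\]
The points $j/\sqrt n$ have spacing $4/\sqrt n$. By Lemma~\ref{lm:local}(iii), \eqref{mu} and dominated convergence, the sum \eqref{ratio} tends to
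\[
\int_\R\frac{\varphi_{1+w}(x)^k}{\varphi_1(x)^{k-1}}\,\mathrm dx=(1+w)^{-k/2}\Bigl(\frac k{1+w}-(k-1)\Bigr)^{-1/2},
\]
which equals the right-hand side of \eqref{second}.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:eig}}\label{sec:eig}

We first remove the parity of the walk by taking two steps at a time. Let $V_0\subset V$ be the set of points with $x\equiv y\equiv a-1\pmod2$. It is an $a\times a$ grid of spacing $2$, which we identify with $\{1,\ldots,a\}^2$. The matrix $T_{\alpha,\beta}$ is bipartite with parts $V_0$ and $V\setminus V_0$. Hence $\Lambda^2$ is the largest eigenvalue of the restriction $M_{\alpha,\beta}$ of $T_{\alpha,\beta}^2$ to $V_0$.

All four diagonal neighbors of a point of $V_0$ lie in $V$. So $M_{\alpha,\beta}$ is the compression to $\{1,\ldots,a\}^2$ of the convolution operator on $\Z^2$ with symbol
\begin{align}
\Bigl(\alpha\cos\frac{\xi+\eta}2+\beta\cos\frac{\xi-\eta}2\Bigr)^2=\frac12\Bigl[P+\alpha^2\cos(\xi+\eta)+\beta^2\cos(\xi-\eta)+N(\cos\xi+\cos\eta)\Bigr].\label{symbol}
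\end{align}
For $\alpha=\beta=1/2$ the symbol is $\cos^2(\xi/2)\cos^2(\eta/2)$, and so $\Lambda(1/2,1/2)^2=((1+c_2)/2)^2=c^4$.

\paragraph{Proof of statement (i).} Following the idea behind \eqref{lx}, we split the operator into two halves and use the confinement of only one coordinate in each. Put
\[
m\coloneqq N+\frac{c^2}{s^2}\zeta,\qquad q\coloneqq\frac{N^2+mP}{P+m}.
\]
Using $1+c_2=2c^2$ and $1-c_2=2s^2$, we find
\[
(P+m)(m-2N-c_2q)=c^2\bigl(K\zeta^2+2P\zeta-2N(P+N)\bigr).
\]
Thus the hypothesis says that $m-2N\leq c_2q$. The bracket in \eqref{symbol} equals $\frac12[H(\xi,\eta)+H(\eta,\xi)]$, where
\[
H(\xi,\eta)\coloneqq P+(2N-m)\cos\eta+\re\bigl(B(\eta)e^{\mathrm i\xi}\bigr),\qquad B(\eta)\coloneqq\alpha^2e^{\mathrm i\eta}+\beta^2e^{-\mathrm i\eta}+m.
\]

Let $f$ be supported on $\{1,\ldots,a\}^2$, with Fourier transform $F(\xi,\eta)$. Every $g:\Z\to\mathbb C$ supported on $\{1,\ldots,a\}$ satisfies
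\[
\sum_x|g(x)||g(x+1)|\leq\cos\Bigl(\frac\pi{a+1}\Bigr)\sum_x|g(x)|^2=c_2\sum_x|g(x)|^2.
\]
For each fixed $\eta$, apply this to the partial Fourier transform of $f$ in the second variable. This gives
\begin{align}
\int\re\bigl(B(\eta)e^{\mathrm i\xi}\bigr)|F(\xi,\eta)|^2\,\mathrm d\xi\leq c_2|B(\eta)|\int|F(\xi,\eta)|^2\,\mathrm d\xi.\label{poincare}
\end{align}

Write $h=1-\cos\eta\in[0,2]$. Expanding the square,
\[
|B(\eta)|^2=(P+m)^2-2(P+m)qh+N^2h^2.
\]
Since $P\geq N$ and $m\geq N$, we have $(P+m)(q-N)=(m-N)(P-N)\geq0$. We also have $(P+m)(P+m-2q)=P^2+m^2-2N^2\geq0$. Consequently $|B(\eta)|\leq P+m-qh$, and
\begin{align*}
P+(2N-m)\cos\eta+c_2|B(\eta)|&\leq(1+c_2)P+2N-(1-c_2)m+(m-2N-c_2q)h\\
&\leq2c^2(P+N-\zeta).
\end{align*}
With \eqref{poincare}, this yields $\iint H(\xi,\eta)|F|^2\leq2c^2(P+N-\zeta)\iint|F|^2$. The same bound holds for $H(\eta,\xi)$, by exchanging the coordinates. Averaging the two and using \eqref{symbol} proves (i).

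\paragraph{Proof of statement (ii) for $a\geq3$.} We will use the expansion
\begin{align}
(1+\rho)^p+(1-\rho)^p=2\sum_{j\geq0}\binom p{2j}\rho^{2j},\qquad|\rho|\leq1,\label{series}
\end{align}
whose coefficients are positive for $1<p<2$.

Define $r\in(1,2)$ by $2^{1/r}=2c$. Then $r/(r-1)=\log2/\log(1/c)>k$, and \eqref{lr} reads
\[
\Lambda^2\leq c^2L_*,\qquad L_*\coloneqq(\alpha^r+\beta^r)^{2/r}.
\]
By homogeneity we may assume $N=1$, so that $P\geq1$. Let $\zeta$ be the positive root of $K\zeta^2+2P\zeta=2(P+1)$. Since $K>2$, we have $\zeta<1$. Hence $K\zeta^2-2=2P(1-\zeta)\geq2(1-\zeta)$, which implies $\zeta\geq2s^2$. By part (i), $\Lambda^2\leq c^2L$, where
\[
L=L(\zeta)\coloneqq P+1-\zeta=\frac{\zeta\bigl((K+2)\zeta-4\bigr)}{2(1-\zeta)}.
\]
It remains to prove $L\leq L_*$. We do so by showing that
\begin{align}
L-c_2\Bigl(\frac{2c^2}L\Bigr)^{r-1}\leq P\leq L_*-c_2\Bigl(\frac{2c^2}{L_*}\Bigr)^{r-1}.\label{sandwich}
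\end{align}
This suffices because $z\mapsto z-c_2(2c^2/z)^{r-1}$ is increasing on $(0,\infty)$.

For the first inequality, regard $L$ as a function of $\zeta\in[2s^2,1)$. At $\zeta=2s^2$ we have $(K+2)\zeta-4=2c^2c_2/s^2>0$ and $L=2c^2$. The function
\[
(1-\zeta)\frac{L'(\zeta)}{L(\zeta)}=\frac1\zeta+\frac{(1-\zeta)(K+2)}{(K+2)\zeta-4}
\]
is decreasing, and its value at $\zeta=2s^2$ is $1/(s^2c^2)-1$. On the other hand, $\log(1/c^2)\leq1/c-c=s^2/c$. Also $c^3\log4\geq\cos^3(\pi/8)\log4>1$, because $a\geq3$. Therefore
\[
1+\frac1{r-1}=\frac{\log4}{\log(1/c^2)}\geq\frac{c\log4}{s^2}\geq\frac1{s^2c^2}.
\]
It follows that $(1-\zeta)L'/L\leq1/(r-1)$, so $(1-\zeta)L^{r-1}$ is nonincreasing. Its initial value is $c_2(2c^2)^{r-1}$. Since $1-\zeta=L-P$, the first inequality in \eqref{sandwich} follows.

For the second, let $p=2/r\in(1,2)$, so that $2^p=4c^2$ and $2^p-2=2c_2$. By \eqref{series}, $(1+\rho)^p+(1-\rho)^p$ is a convex function of $\rho^2$. Comparing it with its chord on $[0,1]$ gives
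\[
2^p-(1+\rho)^p-(1-\rho)^p\geq(2^p-2)(1-\rho^2).
\]
By homogeneity, for all $X,Y>0$,
\[
(X+Y)^p-X^p-Y^p\geq(2^p-2)\,XY\Bigl(\frac{X+Y}2\Bigr)^{p-2}.
\]
Take $X=\alpha^r$ and $Y=\beta^r$. Then $XY=2^{-r}$ and $((X+Y)/2)^p=L_*/(4c^2)$. We obtain
\[
L_*-P\geq2c_2\,2^{-r}\Bigl(\frac{4c^2}{L_*}\Bigr)^{r-1}=c_2\Bigl(\frac{2c^2}{L_*}\Bigr)^{r-1},
\]
as required.

\paragraph{Proof of statement (ii) for $a=2$.} Here $c^2=3/4$, and $2c^k>1$ forces $k\leq4$. We take $r=1.31$, for which $r/(r-1)>4$. The Perron vector of the $4\times4$ matrix $M_{\alpha,\beta}$ is invariant under reflection through the center of the grid. By \eqref{symbol}, $\Lambda^2$ is therefore the top eigenvalue of
\[
\begin{pmatrix}P/2+\alpha^2/4&\alpha\beta\\ \alpha\beta&P/2+\beta^2/4\end{pmatrix}.
\]
Normalize $\alpha,\beta=(1\pm\rho)/2$ and put $u=\rho^2$. Then
\[
\Lambda^2=\tfrac5{16}(1+u)+\tfrac18\sqrt{4-7u+4u^2}\leq\tfrac9{16}\bigl(1+\tfrac u6+\tfrac{u^2}6\bigr),
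\]
where the inequality follows from
\[
\bigl(2-\tfrac74u+\tfrac34u^2\bigr)^2-(4-7u+4u^2)=\tfrac3{16}u^2(1-u)(11-3u)\geq0.
\]
By \eqref{series} and Bernoulli's inequality,
\begin{align*}
\Bigl(\frac{(1+\rho)^r+(1-\rho)^r}2\Bigr)^{2/r}&\geq1+(r-1)u+\frac{(r-1)(2-r)(3-r)}{12}u^2\\
&\geq1+0.31u+0.03u^2\geq1+\frac u6+\frac{u^2}6
\end{align*}
for $u\in[0,1]$. Since $c^4=9/16$, this is \eqref{lr}. \qed

\subsection{Proof of Lemma~\ref{lm:local}}\label{sec:local}

For $z\in\mathbb C$, let $T(z)$ and $M(z)$ be the matrices $T_{\alpha,\beta}$ and $M_{\alpha,\beta}$ with $\alpha=e^z/2$ and $\beta=e^{-z}/2$. Write $o=(0,0)$ and $o'=(b,b)$. Counting pairs of confined walks gives
\begin{align}
\Phi_n(z)\coloneqq\sum_j\nu_je^{zj}=\frac{T(z)^n(o,o')}{T(0)^n(o,o')},\qquad T(0)^n(o,o')=\frac{|\Pn|^2}{4^n}\asymp c^{2n}.\label{Phi}
\end{align}
For real $t$, the numerator is at most $\|T(t)\|^n$. So $\Phi_n(t)\lesssim e^{nG(t)}$ uniformly in $t$, which proves (i). Reflecting the second coordinate exchanges $\alpha$ and $\beta$, so $G$ is even.

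\paragraph{Expansion near the origin.} Removing at most one step at each end of the walk, we can write the numerator in \eqref{Phi} as $p(z)^\top M(z)^\ell p'(z)$. Here $n-2\leq2\ell\leq n$, and the vectors $p,p'$ are entire functions of $z$ that depend on $n$ only through its parity. The matrix $M(0)$ is irreducible and has positive diagonal, so its eigenvalue $c^4$ is simple and strictly dominant. For $z$ near $0$, the matrix $M(z)$ therefore has a simple dominant eigenvalue $c^4e^{2G(z)}$, where $G$ is extended analytically. Thus, uniformly near $0$,
\begin{align}
\Phi_n(z)=\bigl(g(z)+\mathcal O(\gamma_1^n)\bigr)e^{nG(z)}\label{quasi}
\end{align}
for some $\gamma_1<1$ and an analytic function $g$ that depends only on the parity of $n$. Setting $z=0$ shows that $g(0)=1$.

To identify $G''(0)$, let $\widetilde R_n=\sum_{t=1}^n\widetilde\e_t\widetilde\e_t'$ be the overlap of two independent copies of $\widetilde S$. With $\Psi=\psi\otimes\psi$,
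\[
\E\bigl[e^{z\widetilde R_n}\bigr]=\frac4{(a+1)^2c^{2n}}\sum_{v,v'}\Psi(v)\,T(z)^n(v,v')\,\Psi(v'),
\]
where $v$ ranges over the points of $V$ with even coordinates and $v'$ over $V$. Only the boundary vectors differ from \eqref{Phi}, so an expansion of the form \eqref{quasi} holds with the same $G$. Hence $n^{-1}\log\E[e^{z\widetilde R_n}]\to G(z)$ uniformly near $0$, and the derivatives converge as well. By Lemma~\ref{lm:walk}(i) and \eqref{w},
\[
G''(0)=\lim_{n\to\infty}\frac1n\operatorname{Var}(\widetilde R_n)=\lim_{n\to\infty}\frac1n\sum_{t,t'=1}^n\kappa(t,t'-t)^2=1+w.
\]

\paragraph{Proof of statements (ii) and (iii).} Since the overlap lies in $n+4\Z$, Fourier inversion gives
\begin{align}
\nu_j=\frac2\pi\int_{-\pi/4}^{\pi/4}\Phi_n(t+\mathrm iy)e^{-(t+\mathrm iy)j}\,\mathrm dy.\label{inv}
\end{align}
Because $G''(0)\geq1$, there is $\delta_0>0$ such that, for $|t|,|y|\leq\delta_0$, the expansion \eqref{quasi} holds at $t+\mathrm iy$ and $\re G(t+\mathrm iy)\leq G(t)-y^2/4$. So the range $|y|\leq\delta_0$ contributes $\mathcal O(n^{-1/2}e^{nG(t)-tj})$ to \eqref{inv}.

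For $\delta_0\leq|y|\leq\pi/4$, the entries of $M(\mathrm iy)$ are bounded in modulus by those of $M(0)$. The bound is strict on the diagonal, where the entries are $\cos(2y)/4$ and $1/4$. Hence the spectral radius of $M(\mathrm iy)$ is less than $c^4$. By continuity and compactness, there are $\delta\in(0,\delta_0]$ and $\gamma_2<1$ such that $|\Phi_n(t+\mathrm iy)|\lesssim\gamma_2^ne^{nG(t)}$ for these $y$ and all $|t|\leq\delta$. This proves (ii).

Finally, take $t=0$ and replace $y$ by $y/\sqrt n$ in \eqref{inv}. By \eqref{quasi}, $\Phi_n(\mathrm iy/\sqrt n)\to e^{-(1+w)y^2/2}$. The bounds just proved justify dominated convergence, uniformly in $j$. This gives (iii). \qed

\section{Short cycles}\label{sec:cycles}

Proposition~\ref{prop:second} already shows that solutions exist with probability bounded away from zero. We now show that all of the limiting variance is explained by short cycles. We use the following result.

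\begin{lemma}[{\citealp[Theorem 1]{janson}}]\label{lm:janson}
Let $Z_n\geq0$ have positive mean, and let $\Pp^*$ be the law with density $Z_n/\E[Z_n]$ with respect to $\Pp$. Let $X_\tau=X_{\tau,n}$ be nonnegative integer random variables indexed by a countable set, and let $\lambda_\tau>0$ and $\delta_\tau>-1$. Assume that:
\begin{enumerate}
\item[(a)] under $\Pp$, any finitely many $X_\tau$ converge jointly in distribution to independent Poisson variables $Y_\tau$ with means $\lambda_\tau$;
\item[(b)] under $\Pp^*$, the same holds with means $\lambda_\tau(1+\delta_\tau)$;
\item[(c)] $\E[Z_n^2]/\E[Z_n]^2\to\exp(\sum_\tau\lambda_\tau\delta_\tau^2)<\infty$.
\end{enumerate}
Then $Z_n/\E[Z_n]$ converges in distribution to
\begin{align}
W=\prod_\tau(1+\delta_\tau)^{Y_\tau}e^{-\lambda_\tau\delta_\tau},\label{W}
\end{align}
and $W>0$ almost surely.
\end{lemma}

Janson states (b) as convergence of $\E[Z_n\mid X=x]/\E[Z_n]$ for finite subfamilies $X$. Given (a), the two forms are equivalent, since this ratio equals $\Pp^*\{X=x\}/\Pp\{X=x\}$.

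\subsection{Counting cycles}

A \emph{pattern} of length $\ell\geq2$ is a sequence $\tau=(i_j,e_j,d_j)_{j\in\Z/\ell\Z}$ with
\[
i_j\in[k],\qquad i_j\neq i_{j+1},\qquad e_j\in\Z/2\Z,\qquad d_j\in\Z\setminus\{0\}.
\]
A \emph{copy} of $\tau$ is a tuple $(x_j)$ of distinct elements of $[n]$ such that, for each $j$, there is a position $t_j\equiv e_j\pmod2$ with
\[
\omega_{i_j}(t_j)=x_j,\qquad\omega_{i_j}(t_j+d_j)=x_{j+1}.
\]
We view a copy as a cycle whose edge $x_jx_{j+1}$ carries the label $i_j$.

A cycle can be read in $2\ell$ ways, by choosing a starting vertex and a direction. Reversing an edge replaces $(e,d)$ by $(e+d,-d)$. Call two patterns equivalent if they are related by one of these $2\ell$ symmetries, and let $\aut(\tau)$ be the number of symmetries that fix $\tau$. The class of $\tau$ has $2\ell/\aut(\tau)$ members. Let $X_\tau$ be the number of cycles in this class, so that $\tau$ has $\aut(\tau)X_\tau$ copies. Set
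\begin{align}
\lambda_\tau\coloneqq\frac{2^{-\ell}}{\aut(\tau)},\qquad\delta_\tau\coloneqq\prod_{j}\kappa(e_j,d_j).\label{ld}
\end{align}
Both depend only on the class, because $\kappa(e+d,-d)=\kappa(e,d)$. By Lemma~\ref{lm:walk}(i), $|\delta_\tau|<1$.

\begin{lemma}\label{lm:cycles}
The variables $X_\tau$, indexed by classes of patterns, satisfy conditions (a) and (b) of Lemma~\ref{lm:janson}.
\end{lemma}

\begin{proof}
The law $\Pp^*$ can be generated as follows. Choose $\sigma$ uniformly from $\Cn$, and then choose the $\omega_i$ independently and uniformly subject to $\sigma\circ\omega_i\in\Pn$. Given $\sigma$, the string $\sigma\circ\omega_i$ has law $\nu$. Given this string, $\omega_i$ is a uniform sign-preserving bijection from positions to elements. So, for a fixed number $m$ of distinct positions $t_h$ and distinct elements $x_h$,
\begin{equation}\label{assign}
\begin{aligned}
\Pp\{\omega_i(t_h)=x_h\ \forall h\}&=(1+o(1))\,n^{-m},\\
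\Pp^*\{\omega_i(t_h)=x_h\ \forall h\mid\sigma\}&=(1+o(1))\,(2/n)^m\,\nu\{\e_{t_h}=\sigma(x_h)\ \forall h\}.
\end{aligned}
\end{equation}
In particular, both probabilities are $\mathcal O(n^{-m})$.

It suffices to prove convergence of the joint factorial moments. Such a moment is the expected number of ordered families of distinct cycles in prescribed classes. We split it according to whether the cycles are vertex-disjoint.

\medskip
\noindent\emph{Intersecting families.} The union of the cycles is one of boundedly many graphs $\Gamma$ with labeled edges and prescribed displacements. Call a connected component of the edges with one label a \emph{cluster}. The position of one vertex of a cluster determines the positions of the others in that permutation. By \eqref{assign}, under either law the expected number of copies of $\Gamma$ is $\mathcal O(n^\chi)$, where
\[
\chi=|V(\Gamma)|+\#\{\text{clusters}\}-\sum_{\text{clusters }C}|C|.
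\]
This is the number of nodes minus the number of edges in the incidence graph between vertices and clusters. Every cluster has at least two vertices. Every vertex lies in at least two clusters, since consecutive edges of a cycle have different labels. Thus the incidence graph has minimum degree at least two, and $\chi\leq0$. Equality requires all degrees to be two. In that case $\Gamma$ is $2$-regular, so distinct cycles in it are disjoint. Hence $\chi\leq-1$ for an intersecting family, and these families contribute $o(1)$.

\medskip
\noindent\emph{Disjoint families.} Fix a representative pattern for each cycle, and let $v$ be the total length. We count copies and then divide by the product of the numbers $\aut(\tau)$. There are $(1+o(1))n^v$ choices of the elements and $(1+o(1))(n/2)^v$ choices of the positions $t_j$. Each choice prescribes $2v$ values of the permutations. Under $\Pp$, the expected number of copies therefore tends to $2^{-v}$. This proves (a).

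Under $\Pp^*$, condition on $\sigma$. All but $o(n^v)$ choices of positions are separated as in Lemma~\ref{lm:walk}(ii), and the remaining ones contribute $o(1)$ by \eqref{assign}. For separated positions, \eqref{assign} and Lemma~\ref{lm:walk}(ii) show that the probability is
\[
n^{-2v}\Bigl(\prod_{\text{edges }x_jx_{j+1}}\bigl(1+\sigma(x_j)\sigma(x_{j+1})\kappa(e_j,d_j)\bigr)+o(1)\Bigr).
\]
Each of the $2^v$ sign assignments is realized by $(1+o(1))(n/2)^v$ choices of the elements. For a single cycle,
\[
2^{-\ell}\sum_{u\in\{\pm1\}^\ell}\prod_j\bigl(1+u_ju_{j+1}\kappa(e_j,d_j)\bigr)=1+\delta_\tau,
\]
because only the empty set and the full set of edges survive the averaging. So the expected number of copies tends to $2^{-v}$ times the product of $1+\delta_\tau$ over the cycles in the family. This proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

The asymptotics \eqref{mean} were proved in Section~\ref{sec:walks}. It remains to check condition (c) of Lemma~\ref{lm:janson}.

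The number of label sequences $(i_j)$ of length $\ell$ with $i_j\neq i_{j+1}$ cyclically is $(k-1)^\ell+(-1)^\ell(k-1)$. This expression vanishes for $\ell=1$. Pass from classes to patterns in \eqref{ld}, and sum over each $(e_j,d_j)$ using \eqref{w}. This gives
\begin{align*}
\sum_\tau\lambda_\tau\delta_\tau^2&=\sum_{\ell\geq1}\frac{w^\ell}{2\ell}\Bigl((k-1)^\ell+(-1)^\ell(k-1)\Bigr)\\
&=-\frac12\log\bigl(1-(k-1)w\bigr)-\frac{k-1}2\log(1+w).
\end{align*}
The series converges because $(k-1)w<1$. Its exponential is exactly the limit in \eqref{second}. Thus Lemma~\ref{lm:janson} applies, and $Z_n/\E[Z_n]$ converges in distribution to the almost surely positive variable \eqref{W}. \qed

\section{Conclusion}\label{sec:con}

We have shown that, for every fixed $k\geq3$, the prefix discrepancy of $k$ random permutations is the least integer allowed by the first moment. The logarithmic growth in the counterexample to Beck's conjecture is therefore exceptional. The essential step is an eigenvalue bound for two confined walks that is exact both when they are independent and when they coincide.

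Three questions remain. First, Theorem~\ref{thm:int} leaves two possible values of the interval discrepancy when $\lfloor\pi/\vartheta_k\rfloor$ is even, including the case $k=3$. Deciding between them requires walks confined to an even number of sites. Reflection then exchanges the two parity classes, so the steps need not be centered as in Lemma~\ref{lm:walk}(i), and our argument does not apply as it stands.

Second, we have kept $k$ fixed. Lemma~\ref{lm:eig} holds for all $a\geq2$, but Lemmas~\ref{lm:local} and~\ref{lm:cycles} would need uniform versions to allow $k$ to grow at a specified rate with $n$. Such versions might also bear on the lognormal limit that \citet{lx} conjecture for Brownian paths.

Third, the proof is existential. We do not know a polynomial-time algorithm that colors three random permutations with discrepancy $2$.

\section{Acknowledgments and AI use}

The reduction of the second moment to a principal eigenvalue, and the idea of bounding that eigenvalue by a directional splitting, come from \citet{lx}. This article was written by an AI system. No proof in it relies on computer calculation.

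\end{document}
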